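\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\bfseries\large UNIVERSAL DYNAMICS AND STRANGE ATTRACTORS FOR BUOYANCY-DRIVEN CHEMOTAXIS-FLUID SYSTEMS ON 2D DOMAINS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

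\begin{abstract}
The parabolic-elliptic Patlak--Keller--Segel (PKS) equation is a gradient flow, so its bounded solutions approach steady states. Hu, Kiselev and Yao, and then Kiselev and Sarsam, proved that buoyancy coupling to Darcy's law prevents blow-up in two dimensions. They predicted that the resulting global solutions have complicated, possibly turbulent, dynamics.

We prove that the dynamics can be as complicated as any finite-dimensional flow. Up to an arbitrarily small $C^1$ error and an extension by phase variables, every smooth flow on a closed manifold occurs on an exponentially attracting invariant manifold of the coupled system. Only the mass and the domain are chosen, and the domain lies in the class of Kiselev and Sarsam. The same holds for the Navier--Stokes coupling. In particular, there are open sets of data all of whose solutions have arbitrarily many positive Lyapunov exponents. We also show that, for every nonzero gravity, the Darcy system has strange attractors in periodic channels arbitrarily close to the flat strip.
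\end{abstract}

\section{Introduction}

Let $\rho>0$ be a smooth solution of the parabolic-elliptic Patlak--Keller--Segel (PKS) equation on a bounded domain $\Omega\subseteq\R^2$, with mean-zero chemical concentration $c$. The classical free energy identity states that
\begin{equation}\label{eq:free}
\frac{d}{dt}\int_\Omega\Big(\rho\log\rho-\frac12\rho c\Big)\,dx=-\int_\Omega\rho\,|\nabla(\log\rho-c)|^2\,dx .
\end{equation}
It leaves a solution two possibilities: to become unbounded, or to approach the set of steady states. Coupling to a Darcy fluid by buoyancy is now known to remove the first possibility. The coupling also destroys \eqref{eq:free}, and this article studies what the solutions can do instead.

\subsection{Previous literature on the PKS equation and PKS-fluid systems}

On a smooth bounded planar domain, solutions of the PKS equation with mass below $4\pi$ are global and bounded, while larger masses can blow up \cite{JL,N,Ho}. Strong prescribed flows can prevent blow-up \cite{KX,BH}. For viscous fluids driven by buoyancy, global regularity is known for small mass \cite{Wi}, and for gravity that is large depending on the data \cite{Hu,HK}.

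For Darcy's law no such condition is needed. Hu, Kiselev and Yao \cite{HKY} proved global regularity on $\T\times(0,\pi)$ for all data and every nonzero gravity. Kiselev and Sarsam \cite{KS} obtained global regularity and uniform bounds on a large class of bounded domains, by means of a Nash stratification inequality.

Both papers raise the question of long-time behavior. The authors of \cite{HKY} write that the dynamics ``likely stays complex and perhaps turbulent for all times'', and that information beyond Sobolev bounds seems hard to obtain. The expectation is repeated in the introduction of \cite{KS}, for the strip and for general domains. We know of no earlier proof of chaotic dynamics for these systems. Chaos has been observed numerically in chemotaxis models with logistic growth \cite{PH}.

\subsection{Previous literature on chaos and universality}

Ruelle and Takens \cite{RT} proposed strange attractors as a description of turbulence. One way to find them in a given equation is to locate an equilibrium with a triple zero eigenvalue \cite{ACST,IR,BIR}. Another is computer-assisted proof; see \cite{NSC} for a recent result on the planar Navier--Stokes equations.

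A stronger property than chaos is that a family of equations contains, approximately, all finite-dimensional dynamics. Pol\'a\v cik \cite{P} proved this for scalar parabolic equations by realizing vector fields on invariant manifolds. The works closest to ours are those of Vakulenko \cite{V1,V2}, who applied that method to Marangoni and Oberbeck--Boussinesq convection, using spatially inhomogeneous terms in the equations as parameters. For the Euler equations on high-dimensional manifolds, see \cite{T,TdL}. The systems below contain no source term or variable coefficient, so the dynamics must be encoded in the shape of a planar domain.

\subsection{The PKS-IPM and PKS-NS systems}

We consider
\begin{equation}\label{eq:pks}
\partial_t\rho+u\cdot\nabla\rho-\Delta\rho+\dv(\rho\nabla c)=0,\qquad -\Delta c=\rho-m,\qquad \partial_n\rho|_{\partial\Omega}=\partial_nc|_{\partial\Omega}=0,
\end{equation}
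where $m$ is the conserved mean of $\rho$. The PKS-IPM system of \cite{HKY,KS} couples \eqref{eq:pks} to Darcy's law for incompressible porous media,
\begin{equation}\label{eq:darcy}
u=-\nabla p-(0,g\rho),\qquad \dv u=0,\qquad u\cdot n|_{\partial\Omega}=0 .
\end{equation}
The PKS-NS system uses instead, for a fixed viscosity $\nu>0$,
\begin{equation}\label{eq:ns}
\partial_tu+u\cdot\nabla u-\nu\Delta u=-\nabla p-(0,g\rho),\qquad \dv u=0,\qquad u|_{\partial\Omega}=0 .
\end{equation}

Here is the mechanism behind our main result. On the square $(0,\pi)^2$ with $m=1$, the constant state has two neutral modes, $\cos x_1$ and $\cos x_2$. Buoyancy converts horizontal variation into vertical stratification. On the amplitudes $v=(v_1,v_2)$ of these modes, it acts by a multiple of
\begin{equation}\label{eq:Q}
Q(v)=(v_1v_2,\,-v_1^2).
\end{equation}
Now attach thin horizontal fins of length about $\pi/2$ to one side of the square. Each fin adds a nearly neutral mode. The fluid hardly enters a fin, so the new modes are coupled to $v$ only linearly.

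The single nonlinearity \eqref{eq:Q} turns out to be enough. The fins can be tuned so that a convecting steady state has many neutral oscillations. These interact through $Q$ according to the additive relations among their frequencies, and we can choose those relations so as to reproduce any vector field.

\subsection{Main results and organization}

The \emph{admissible} domains, defined in Section~\ref{sec:setting}, satisfy Assumptions 1--3 of \cite{KS}. We write $X^1$ for the time-one map of a vector field $X$.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth vector field on a closed connected manifold $M$, and let $\eps>0$. There are an integer $n_0$ and a $C^1$ diffeomorphism of $M\times\T^{n_0}$ of the form
\begin{equation}\label{eq:G}
G(\xi,\varphi)=\big(f(\xi),\,\varphi+\Theta(\xi)\big),\qquad \operatorname{dist}_{C^1}(f,X^1)<\eps,
\end{equation}
with the following property.

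Fix one of the laws \eqref{eq:darcy}, \eqref{eq:ns}, a number $g_0>0$, and a $C^1$ neighborhood $\V$ of $G$. Then there are an admissible domain $\Omega$, a mean $m>0$ with $m|\Omega|<4\pi$, and a time $T>0$ such that, for every $|g|\ge g_0$:
\begin{enumerate}
\item[(a)] The system has an invariant $C^1$ manifold $\M$ diffeomorphic to $M\times\T^{n_0}$, consisting of smooth states with positive density.
\item[(b)] $\M$ attracts exponentially all states of mean $m$ in an $L^2$ neighborhood of $\M$.
\item[(c)] The time-$T$ map on $\M$ is $C^1$ conjugate to an element of $\V$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:lyap}
Fix either fluid law, $g_0>0$, and $N\ge1$. There is an admissible domain on which, for every $|g|\ge g_0$, the following holds for a nonempty set of initial data that is $L^2$-open among smooth data with positive density. The solution is global, its $\omega$-limit set contains no steady state, and the equation linearized along it has an $N$-dimensional space of exponentially growing solutions.
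\end{corollary}

Our second theorem shows that chaos does not require an elaborate domain. Let $\mathbf p=(m,h,p_1,p_2)\in\R^2\times\C^2$ be near $\mathbf p_*=(1,\pi,0,0)$. Let $\Omega_{\mathbf p}$ be the image of $\T\times(0,h)$ under
\begin{equation}\label{eq:conf}
\Phi(\zeta)=\zeta+p_1e^{i\zeta}+p_2e^{2i\zeta},\qquad \zeta=x_1+ix_2 .
\end{equation}
This is a periodic channel with analytic walls, and $\Omega_{\mathbf p_*}$ is the strip of \cite{HKY}. The pressure is taken periodic.

\begin{theorem}\label{thm:strip}
Fix any $g\ne0$, and consider the PKS-IPM system on $\Omega_{\mathbf p}$ with mean $m$. Every neighborhood of $\mathbf p_*$ contains:
\begin{enumerate}
\item[(a)] a nonempty open set of parameters for which the system has a suspended Smale horseshoe;
\item[(b)] a smooth arc on which, for a set of parameters of positive length, the system has a suspended H\'enon-like strange attractor.
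\end{enumerate}
These invariant sets consist of smooth positive densities.
\end{theorem}

As in \cite{MV}, a strange attractor is a compact invariant set that has a dense orbit with a positive Lyapunov exponent, and whose basin has nonempty interior. The interior is taken among $H^1$ densities of mean $m$.

\begin{remark}
The mass in Theorem~\ref{thm:main} is subcritical. On the same domain and with the same mass, every solution of the fluid-free equation approaches the set of steady states. The complexity is therefore due to buoyancy, and it persists however large $|g|$ becomes.
\end{remark}

\begin{remark}
In Theorem~\ref{thm:main}, small values of $g_0$ are reached by dilating the domain. Theorem~\ref{thm:strip} involves no dilation.
\end{remark}

\begin{remark}
Our attractors lie near the constant state, and we make no claim about solutions far from them. They describe temporal chaos of arbitrarily high dimension, not a cascade of spatial scales. Whether the exactly flat strip supports chaos remains open.
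\end{remark}

Section~\ref{sec:setting} collects the tools from dynamical systems. Section~\ref{sec:ode} proves universality for a class of quadratic ODEs. Section~\ref{sec:pde} realizes these ODEs in the chemotaxis-fluid systems and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:lyap}. Section~\ref{sec:strip} proves Theorem~\ref{thm:strip}.

\section{Setting and preliminaries}\label{sec:setting}

\subsection{Domain assumptions and normalizations}

\begin{definition}
A bounded domain with smooth boundary is \emph{admissible} if it has the form
\[
\Omega=\{h_L<x_2<h_U,\ F_\ell(x_2)<x_1<F_r(x_2)\}
\]
and $\partial\Omega$ has nonzero curvature at its lowest and highest points. Here $F_\ell<F_r$ are smooth on $(h_L,h_U)$, and they extend continuously to the endpoints, where they agree.
\end{definition}

We work with $\theta=g(\rho-m)$. The force in \eqref{eq:darcy} and \eqref{eq:ns} becomes $-(0,\theta)$, since the constant part is a gradient. Equation \eqref{eq:pks} becomes
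\begin{equation}\label{eq:theta}
\partial_t\theta+u\cdot\nabla\theta=(\Delta+m)\theta-g^{-1}\dv\big(\theta\,\nabla(-\Delta_N)^{-1}\theta\big),
\end{equation}
where $\Delta_N$ is the Neumann Laplacian. For PKS-IPM the phase space is $L^2_0(\Omega)$, the space of mean-zero functions. For PKS-NS it is $L^2_0\times L^2_\sigma$, where $L^2_\sigma$ is the usual space of solenoidal fields.

If $(\rho,u)$ is a solution on $\Omega$, then $(\lambda^{-2}\rho,\lambda^{-1}u)(x/\lambda,t/\lambda^2)$ is a solution on $\lambda\Omega$ with the same mass. The gravity changes by
\begin{equation}\label{eq:scaling}
g\mapsto\lambda g\ \text{ for PKS-IPM},\qquad g\mapsto g/\lambda\ \text{ for PKS-NS}.
\end{equation}

\subsection{Normally attracting manifolds}

Let $F$ be a smooth map on an open subset of a Hilbert space $H$. Suppose $F$ restricts to a diffeomorphism of a closed connected $C^1$ manifold $\M$. We call $\M$ \emph{normally attracting} if, for some $k\ge1$,
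\begin{equation}\label{eq:NA}
\sup_{\M}\big\|DF^k\text{ on }H/T\M\big\|\cdot\Big(\sup_{\M}\big\|D(F|_{\M})^{-k}\big\|\Big)^2<1 .
\end{equation}
This condition depends only on the exponential rates of the two factors. In finite dimensions, the square makes $\M$ of class $C^2$ \cite{HPS}. We use the following classical results.

\begin{lemma}[\cite{F71,HPS,BLZ} for (a), \cite{F79} for (b)]\label{lem:persist}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\M$ be a normally attracting $C^2$ manifold for $F$. Every smooth $\widetilde F$ that is sufficiently $C^1$ close to $F$ on a given neighborhood of $\M$ has a normally attracting manifold $\widetilde\M$. It converges to $\M$ in $C^1$ as $\widetilde F\to F$. It attracts exponentially a neighborhood of $\M$ that does not depend on $\widetilde F$.
\item[(b)] Consider a smooth ODE $\dot a=Y(a,w)$, $\tau\dot w=Z(a,w)$. Suppose $Z$ vanishes on a smooth graph $w=w_0(a)$, and $\partial_wZ$ has its spectrum in the open left half-plane there. Suppose the time-one map of $\dot a=Y(a,w_0(a))$ has a normally attracting manifold. Then so does the time-one map of the full system for small $\tau>0$, and the induced maps converge in $C^1$ as $\tau\to0$.
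\end{enumerate}
\end{lemma}

If $\widetilde F$ is the time-$T$ map of a semiflow, then $\widetilde\M$ is invariant under the semiflow. Indeed, its image after a short time is an $\widetilde F$-invariant set in the attracted neighborhood, and so lies in $\widetilde\M$.

\begin{definition}
A class of systems \emph{approximates} a diffeomorphism $G$ if the following holds for every $C^1$ neighborhood $\V$ of $G$. Some time-$T$ map of some member of the class has a normally attracting manifold, on which it is $C^1$ conjugate to an element of $\V$.
\end{definition}

\subsection{An iteration lemma}

The next lemma is used twice, once for averaging and once for the reduction of the PDE.

\begin{lemma}\label{lem:iter}
Let $Y$ be a polynomial vector field on $\R^k$, and let $W$ be a Hilbert space. For large integers $K$, let
\[
F_K(a,w)=\big(a+K^{-1}Y_K(a,w),\ L_Kw+R_K(a,w)\big)
\]
be real maps, holomorphic on balls of radius tending to infinity in the complexification of $\R^k\times W$. Assume that $L_K$ is linear with $\|L_K\|\le q<1$. Assume also that, uniformly on bounded sets, $Y_K$ is bounded, $Y_K(\cdot,0)\to Y$, and $R_K\to0$.

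If $Y^1$ has a normally attracting manifold $\M$, then so does the $K$-th iterate $F_K^K$ for large $K$. The induced maps converge in $C^1$ to $Y^1|_{\M}$.
\end{lemma}

\begin{proof}
Take a bounded complex neighborhood of $\M\times\{0\}$ from which the solutions of $\dot a=Y(a)$ remain uniformly bounded up to time one. Let $(a_j,w_j)$ be an orbit of $F_K$ starting there. As long as it stays in a fixed large ball, $\|w_j\|\le q^j\|w_0\|+o(1)$. By Cauchy's estimates the $Y_K$ are uniformly Lipschitz on that ball, so
\[
a_{j+1}=a_j+K^{-1}\big(Y(a_j)+O(q^j)+o(1)\big).
\]
This is Euler's scheme, with errors whose sum over $j<K$ is $o(1)$. By the discrete Gr\"onwall inequality, the orbit stays in the ball for $j\le K$, and $F_K^K(a,w)\to(Y^1(a),0)$ uniformly. Cauchy's estimates give $C^1$ convergence on a smaller neighborhood. The manifold $\M\times\{0\}$ is normally attracting for the limit map, so Lemma~\ref{lem:persist}(a) applies.
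\end{proof}

\section{Universality for a class of quadratic systems}\label{sec:ode}

\begin{definition}
A \emph{comb system} is an ODE for $(v,w)\in\R^2\times\R^n$ of the form
\begin{equation}\label{eq:comb}
\dot v=\diag(\mu_1,\mu_2)\,v+Q(v)+\sum_kc_kw_k,\qquad \dot w_k=d_kw_k+c_k\cdot v .
\end{equation}
Here $Q$ is given by \eqref{eq:Q}, the numbers $\mu_1,\mu_2,d_k$ are real, and $c_k=\alpha_k(1,t_k)$ with $\alpha_k>0$ and $|t_k|<1$.
\end{definition}

We abbreviate \eqref{eq:comb} as $\dot a=Sa+Q(a)$, where $a=(v,w)$ and $S$ is symmetric. If $a(t)$ solves this system, then $Ta(Tt)$ solves the comb system with matrix $TS$. So we may always normalize a time-$T$ map to a time-one map.

\begin{theorem}\label{thm:ode}
For all $X$ and $\eps$ as in Theorem~\ref{thm:main}, comb systems approximate some $G$ of the form \eqref{eq:G}.
\end{theorem}

\subsection{Proof of theorem}

Let $\W$ be a finite set of positive integers, and let $\gamma_\omega,r_\omega\in\C$. A \emph{three-wave system} is
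\begin{equation}\label{eq:wave}
\dot\zeta_\omega=\gamma_\omega\zeta_\omega+r_\omega\sum_{\omega'+\omega''=\omega}\zeta_{\omega'}\zeta_{\omega''},\qquad\omega\in\W .
\end{equation}
The sum runs over ordered pairs in $\W\cup(-\W)$, and $\zeta_{-\omega}=\overline{\zeta_\omega}$.

\begin{proposition}\label{prop:wave}
For all $X$ and $\eps$, three-wave systems approximate some $G$ of the form \eqref{eq:G}, by their time-one maps.
\end{proposition}

\begin{proposition}\label{prop:poles}
Fix $\W$, numbers $r_\omega\in\C$, and $\eps'>0$. There are $\delta>0$ and a family of comb systems with equilibria, depending smoothly on $\gamma\in\C^{\W}$ near $0$, with the following properties.
\begin{enumerate}
\item[(a)] The Jacobian at the equilibrium has the simple eigenvalues $\delta(i\omega+\gamma_\omega)$, $\omega\in\W$, and their conjugates. All other eigenvalues have negative real part.
\item[(b)] Let $\gamma=0$. In suitably normalized eigencoordinates $\zeta_\omega$, the nonlinear term in the equation for $\zeta_\omega$, restricted to the center subspace, is
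\[
\sum_{\omega',\omega''\in\pm\W}r_{\omega\omega'\omega''}\,\zeta_{\omega'}\zeta_{\omega''},\qquad\text{with }|r_{\omega\omega'\omega''}-r_\omega|<\eps' .
\]
\end{enumerate}
\end{proposition}

We prove these in Section~\ref{subsec:aux}, after combining them.

\begin{proof}[Proof of Theorem~\ref{thm:ode}]
Take $G$ from Proposition~\ref{prop:wave} and an open neighborhood $\V$ of $G$. Choose a system \eqref{eq:wave} that has a normally attracting manifold with induced map in $\V$. Let $Y$ be obtained from \eqref{eq:wave} by replacing $r_\omega$ in each term by the coefficient $r_{\omega\omega'\omega''}$ of Proposition~\ref{prop:poles}. For small $\eps'$, Lemma~\ref{lem:persist}(a) shows that $Y^1$ has such a manifold too. Fix $\eps'$, and hence $\delta$.

Put $\eta=1/(2\pi K)$ and take the comb system with parameter $\eta\gamma$. Divide the deviation from equilibrium by $\delta\eta$, and measure time in units of $1/\delta$. In spectral coordinates depending smoothly on $\eta$, the system reads
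\[
\dot\zeta_\omega=i\omega\zeta_\omega+\eta\big(\gamma_\omega\zeta_\omega+P_\omega(\zeta,y;\eta)\big),\qquad \dot y=A_\eta y+\eta P(\zeta,y;\eta).
\]
Here $P_\omega$ and $P$ are quadratic in $(\zeta,y)$, and $A_0$ has its spectrum in the open left half-plane. Choose an inner product in which $e^{2\pi A_0}$ is a strict contraction.

Let $F_K$ be the time-$2\pi$ map. The frequencies are integers, so for $y(0)=0$ Duhamel's formula gives
\begin{align*}
\zeta_\omega(2\pi)&=\zeta_\omega+\eta\int_0^{2\pi}\Big(\gamma_\omega\zeta_\omega+\sum r_{\omega\omega'\omega''}e^{i(\omega'+\omega''-\omega)t}\zeta_{\omega'}\zeta_{\omega''}\Big)dt+O(\eta^2)\\
&=\zeta_\omega+K^{-1}Y_\omega(\zeta)+O(K^{-2}).
\end{align*}
For bounded $y(0)$, the increment of $\zeta$ is $O(K^{-1})$ and $y(2\pi)=e^{2\pi A_\eta}y(0)+O(\eta)$. Lemma~\ref{lem:iter} completes the proof.
\end{proof}

\subsection{Proofs of auxiliary propositions}\label{subsec:aux}

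The first proof borrows the idea of approximating a flow by a network of simple nonlinear units \cite{FN}. We then build these units out of waves.

\begin{proof}[Proof of Proposition~\ref{prop:wave}]
\emph{Step 1: a network.} Embed $M$ in the cube $(1,2)^d$ and extend $X$ smoothly. Near $M$, add $-\Lambda(\xi-\pi_M(\xi))$, where $\pi_M$ is the nearest-point projection. This multiplies the normal derivative of the flow by $e^{-\Lambda t}$. For large $\Lambda$ we obtain a field $\widetilde X$ on $[1,2]^d$ for which $M$ is normally attracting.

Consider the affine functions $s$ that map $[1,2]^d$ into $(0,1)$. The span of the functions $s^{-1/2}$ is dense in $C^1([1,2]^d)$. Indeed, its closure contains every monomial, as one sees by differentiating $(\frac12+b\cdot\xi)^{-1/2}$ in $b$ at $b=0$. Applying this to $\widetilde X_j/\xi_j$, we approximate $\widetilde X$ in $C^1$ by a field
\[
\dot\xi_j=\xi_j\Big(a_j+\sum_{k=1}^{d'}A_{jk}\big(s_k(\xi)^{-1/2}-1\big)\Big),\qquad s_k(\xi)=s_{k0}+\sum_js_{kj}\xi_j .
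\]
This is the reduced equation, on the graph $I_k=s_k(\xi)^{-1/2}-1>0$, of
\begin{equation}\label{eq:net}
\dot\xi_j=\xi_j\Big(a_j+\sum_kA_{jk}I_k\Big),\qquad \tau\dot I_k=I_k\big((1+I_k)^{-2}-s_k(\xi)\big).
\end{equation}
The fast eigenvalues are $-2I_k(1+I_k)^{-3}<0$. By Lemma~\ref{lem:persist}, we can fix the approximation and then $\tau>0$ so that \eqref{eq:net} has a normally attracting manifold $\widetilde M\cong M$ in the positive orthant, with induced time-one map $f$ satisfying $\operatorname{dist}_{C^1}(f,X^1)<\eps$.

\emph{Step 2: waves.} Introduce complex variables with the following frequencies:
\[
\begin{array}{c|ccccc}
\text{variable}&z_j&y_k&w_{jk}&p_k&q_k\\ \hline
\text{frequency}&10^j&10^{d+k}&10^j+10^{d+k}&2\cdot10^{d+k}&3\cdot10^{d+k}
\end{array}
\]
No carry occurs when two of these numbers are added. Hence the only additive triples are $(z_j,y_k,w_{jk})$, $(y_k,y_k,p_k)$ and $(y_k,p_k,q_k)$. Put $h_{jk}=-\frac12s_{kj}+iA_{jk}$. For $\tau'>0$, the following is therefore a three-wave system:
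\begin{align*}
\dot z_j&=\tfrac12a_jz_j-\tfrac i2\sum_k\bar y_kw_{jk},&
\tau'\dot w_{jk}&=-w_{jk}+h_{jk}z_jy_k,\\
\tau\dot y_k&=\tfrac12(1-s_{k0})y_k+\sum_j\bar z_jw_{jk}+\bar y_kp_k+\bar p_kq_k,&
\tau'\dot p_k&=-p_k-y_k^2-2\bar y_kq_k,\\
&&\tau'\dot q_k&=-q_k+\tfrac12y_kp_k .
\end{align*}
The equations on the right are affine in $(w,p,q)$, with eigenvalues $-1$ and $-1\pm i|y_k|$. Write $\xi_j=|z_j|^2$ and $I_k=|y_k|^2$. Their equilibrium is
\[
w_{jk}=h_{jk}z_jy_k,\qquad p_k=-\frac{y_k^2}{1+I_k},\qquad q_k=\frac12y_kp_k .
\]
At this equilibrium,
\[
\bar y_kp_k+\bar p_kq_k=y_k\Big(-\frac{I_k}{1+I_k}+\frac{I_k^2}{2(1+I_k)^2}\Big)=\frac{y_k}2\big((1+I_k)^{-2}-1\big).
\]
The reduced system as $\tau'\to0$ is thus
\[
\dot z_j=\frac{z_j}2\Big(a_j-i\sum_kh_{jk}I_k\Big),\qquad
\tau\dot y_k=\frac{y_k}2\Big((1+I_k)^{-2}-s_{k0}+2\sum_jh_{jk}\xi_j\Big).
\]
Its squared moduli solve \eqref{eq:net} exactly. Its $n_0=d+d'$ phases have velocities that depend only on the moduli. Hence $\widetilde M\times\T^{n_0}$ is invariant, and its time-one map $G$ has the form \eqref{eq:G}.

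This manifold is normally attracting. The normal derivative is the same as for $\widetilde M$. Moreover,
\[
G^{-k}(\xi,\varphi)=\Big(f^{-k}\xi,\ \varphi-\sum_{j=1}^k\Theta(f^{-j}\xi)\Big),
\]
so $\sup\|DG^{-k}\|$ has the same exponential rate as $\sup\|Df^{-k}\|\ge1$. Lemma~\ref{lem:persist}(b), applied as $\tau'\to0$, finishes the proof.
\end{proof}

For the second proposition we need an interpolation lemma.

\begin{lemma}\label{lem:rational}
Given $r_\omega\in\C$, $\omega\in\W$, there is a real rational function
\begin{equation}\label{eq:R}
R(\sigma)=\sigma-\beta-\sum_{k=1}^n\frac{b_k}{\sigma+D_k},\qquad n\ge2|\W|,
\end{equation}
for which $-3/R'(i\omega)$ is as close to $r_\omega$ as we wish. The $D_k$ are positive and distinct, and $b_k\neq0$. The $n+1$ zeros of $R$ are simple, and consist of the points $\pm i\omega$ and negative real numbers.
\end{lemma}

\begin{proof}
The vectors $\big(\prod_k\frac{i\omega+A_k}{i\omega+D_k}\big)_{\omega\in\W}$, with finitely many $A_k,D_k>0$, form a subgroup of $(\C\setminus\{0\})^{\W}$. The logarithmic derivative of such a vector with respect to $A_k$ is $\big((i\omega+A_k)^{-1}\big)_\omega$.

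For $2|\W|$ distinct values $A_k$, these derivatives form a real basis of $\C^{\W}$. Indeed, a real linear relation would give a rational function with $2|\W|$ zeros $\pm i\omega$ and a numerator of smaller degree. So the subgroup has an interior point. By connectedness it is the whole group.

Multiply a suitable product of this kind by
\[
\prod_{\omega\in\W}(\sigma^2+\omega^2)\Big/\prod_{k=1}^{2|\W|-1}(\sigma+k).
\]
The result $R$ has any prescribed nonzero derivatives at the points $i\omega$. A small perturbation makes all its zeros and poles distinct, and \eqref{eq:R} is its partial fraction expansion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poles}]
\emph{Step 1: the system.} Take $R$ from Lemma~\ref{lem:rational}. Set
\[
v_*=(1,1),\qquad B_0=\begin{pmatrix}-2&1\\-2&1\end{pmatrix},\qquad V_r=(1,2),\qquad V_l=(-1,1),\qquad E=\diag(1,0).
\]
The matrix $B_0$ has eigenvalues $0$ and $-1$, and
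\begin{equation}\label{eq:adj}
\operatorname{adj}(-B_0)=V_rV_l^{T},\qquad V_l\cdot V_r=1,\qquad V_l\cdot Q(V_r)=-3 .
\end{equation}
For $\hat c=(1,t)$ we have $(V_l\cdot\hat c)(\hat c\cdot V_r)=(t-1)(1+2t)$. This is negative at $t=0$ and positive at $t=-\frac34$. So we can choose positive multiples $\hat c_k$ of $(1,0)$ or $(1,-\frac34)$ with
\[
(V_l\cdot\hat c_k)(\hat c_k\cdot V_r)=b_k .
\]
Define a comb system with variables $w_0,\dots,w_n$ by
\[
c_k=\delta\hat c_k,\quad d_k=-\delta D_k\quad(k\ge1),\qquad c_0=\sqrt{(2+\delta b_0)\delta^3}\,(1,0),\quad d_0=-\delta^3 .
\]
The numbers $b_0,\mu_1,\mu_2$ are chosen below. Put
\[
\Gamma(s)=\sum_{k=0}^n\frac{c_kc_k^T}{s-d_k},\qquad \Gamma_1(\sigma)=\sum_{k=1}^n\frac{\hat c_k\hat c_k^T}{\sigma+D_k}.
\]
Then
\[
\Gamma(\delta\sigma)=\delta\Gamma_1(\sigma)+\frac{(2+\delta b_0)\delta^2}{\sigma+\delta^2}E .
\]
The variable $w_0$ is thus important at $\sigma=0$ and negligible elsewhere.

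The point $v=v_*$, $w_k=-c_k\cdot v_*/d_k$ is an equilibrium if we set
\[
(\mu_1,\mu_2)=-Q(v_*)-\Gamma(0)v_*=(-3-\delta b_0,\,1)-\delta\Gamma_1(0)v_* .
\]
The $v$-block of the Jacobian $J$ at this point is
\[
\diag(\mu_1,\mu_2)+DQ(v_*)=B_0+\delta B_1,\qquad B_1=-b_0E-\diag\big(\Gamma_1(0)v_*\big).
\]
Since $V_l\cdot EV_r=-1$, we can choose $b_0$ so that $V_l\cdot B_1V_r=\beta$.

\emph{Step 2: the spectrum.} Let $Z(s)=s-B_0-\delta B_1-\Gamma(s)$. By Schur's formula,
\[
\det(s-J)=\det Z(s)\prod_{k=0}^n(s-d_k),
\]
and the $v$-block of $(s-J)^{-1}$ is $Z(s)^{-1}$. By \eqref{eq:adj},
\begin{equation}\label{eq:det}
\delta^{-1}\det Z(\delta\sigma)=V_l\cdot\big(\sigma-B_1-\Gamma_1(\sigma)\big)V_r+O(\delta)=R(\sigma)+O(\delta).
\end{equation}
Away from $\sigma\in\{0,-D_1,\dots,-D_n\}$, the left side is analytic in $(\sigma,\delta,b_1,\dots,b_n)$, including at $\delta=0$.

Hence each zero $\sigma_j$ of $R$ gives a simple eigenvalue $\delta(\sigma_j+O(\delta))$ of $J$. This accounts for $n+1$ of the $n+3$ eigenvalues. Another is real and close to $-1$, because $J\to B_0\oplus0$.

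The last eigenvalue is real, since the others form a set closed under conjugation. As $\delta\to0$ we have $\det Z(0)\to\det(B_0+2E)=2$, so $\det(-J)>0$. The other eigenvalues are negative or come in nonreal pairs. The last one is therefore negative.

Now vary $b_1,\dots,b_n$, keeping $\beta$ and the $D_k$ fixed. At $\delta=0$, the derivative of the zero $i\omega$ with respect to $b_k$ is $\big((i\omega+D_k)R'(i\omega)\big)^{-1}$. As in Lemma~\ref{lem:rational}, these vectors span $\C^{\W}$ over $\R$. The implicit function theorem gives smooth functions $b_k(\delta,\gamma)$ for which the eigenvalues in question are exactly $\delta(i\omega+\gamma_\omega)$. This proves (a).

\emph{Step 3: the coefficients.} Let $\gamma=0$. The $v$-block of the spectral projection at $i\delta\omega$ is the residue of $Z^{-1}=\operatorname{adj}Z/\det Z$. By \eqref{eq:adj} and \eqref{eq:det}, it tends to $V_rV_l^T/R'(i\omega)$ as $\delta\to0$. We may therefore normalize the dual right and left eigenvectors so that their $v$-components satisfy
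\[
V_r^\omega\to V_r,\qquad V_l^\omega\to V_l/R'(i\omega).
\]
The conjugate vectors $V_r^{-\omega}$ also tend to $V_r$. The nonlinearity involves only $v$ and enters only the equation for $v$. Writing $Q(\cdot,\cdot)$ for its symmetric bilinear form, we get
\[
r_{\omega\omega'\omega''}=V_l^\omega\cdot Q(V_r^{\omega'},V_r^{\omega''})\longrightarrow\frac{-3}{R'(i\omega)} .
\]
This proves (b) for small $\delta$.
\end{proof}

\section{Universality of PKS-IPM and PKS-NS on admissible domains}\label{sec:pde}

In this section all domains are simply connected and lie in one fixed box. Constants do not depend on the domain unless we say so.

Let $\nabla^\perp\psi[\theta]$ be the steady linear response of the fluid to the force $-(0,\theta)$, where $\nabla^\perp=(-\partial_2,\partial_1)$. That is,
\[
-\Delta\psi=\partial_1\theta,\ \ \psi\in H^1_0\quad\text{(PKS-IPM)},\qquad
\nu\Delta^2\psi=\partial_1\theta,\ \ \psi\in H^2_0\quad\text{(PKS-NS)}.
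\]
In both cases, testing with $\psi$ gives
\begin{equation}\label{eq:psi}
\|\nabla\psi[\theta]\|_2^2\le C\int_\Omega\psi[\theta]\,\partial_1\theta,\qquad\text{and so}\qquad\|\nabla\psi[\theta]\|_2\le C\|\theta\|_2 .
\end{equation}
We also have $\|\psi[\theta]\|_\infty\le C\|\theta\|_{H^1}$. This follows from the maximum principle in the first case, and from $H^2(\R^2)\subset L^\infty$ in the second. With $\{f,h\}=\partial_1f\,\partial_2h-\partial_2f\,\partial_1h$, define
\[
\mathfrak b(\theta,f,h)=-\int_\Omega h\,\nabla^\perp\psi[\theta]\cdot\nabla f=-\int_\Omega\psi[\theta]\,\{f,h\}.
\]

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:lyap}}

Fix a comb system $\dot a=Sa+Q(a)$ on $\R^{n+2}$.

\begin{proposition}\label{prop:domain}
There are admissible domains $\Omega_K$ with $|\Omega_K|\to\pi^2$, and numbers $m_K\to1$, with the following property. The Neumann eigenfunctions with eigenvalues in $(0,\frac32)$ span a space of dimension $n+2$. This space has an orthonormal basis $(e_j)$ for which, as $K\to\infty$,
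\begin{equation}\label{eq:data}
K\big\langle(\Delta+m_K)e_j,e_k\big\rangle\to S_{jk},\qquad \sum_{j,k}\mathfrak b(e_j,e_k,e_l)\,a_ja_k\to\kappa\,Q_l(a).
\end{equation}
The constant $\kappa\ne0$ depends only on the fluid law.
\end{proposition}

\begin{proposition}\label{prop:reduce}
There are numbers $g_K$, and linear identifications of the phase spaces over $\Omega_K$ with a fixed space $\R^{n+2}\times W$, for which the time-one maps of the system with mean $m_K$ satisfy the hypotheses of Lemma~\ref{lem:iter} with $Y(a)=Sa+Q(a)$. This holds uniformly in $|g|\ge g_K$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $G$ from Theorem~\ref{thm:ode}. We may assume that $\V$ is open. Choose a comb system whose time-one map has a normally attracting manifold with induced map in $\V$.

By Proposition~\ref{prop:reduce} and Lemma~\ref{lem:iter}, we can fix $K$ so that the time-$K$ map on $\Omega_K$ has such a manifold $\M$ for all $|g|\ge g_K$. We may also assume $m_K|\Omega_K|<4\pi$, since $\pi^2<4\pi$. By Lemma~\ref{lem:persist}(a) and the observation following it, $\M$ is invariant and exponentially attracting.

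Each point of $\M$ is the value at time $K$ of a solution whose energy norm is bounded independently of $g$. On the fixed smooth domain $\Omega_K$, such solutions are smooth for positive time. The proof is the usual $H^1$ estimate and bootstrap for the planar Navier--Stokes equations; for Darcy's law one uses $\|u\|_4\le C(\Omega_K)\|\theta\|_4$. The bounds are uniform in $|g|\ge g_K$, because $g$ enters \eqref{eq:theta} only through $g^{-1}$. So $\|\theta\|_\infty$ is bounded on $\M$ independently of $g$. After increasing $g_K$, we have $\rho=m_K+\theta/g>0$ on $\M$.

Finally, dilate the domain so that $g_K$ becomes $g_0$ in \eqref{eq:scaling}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lyap}]
Let $X$ generate the suspension, with constant roof $2$, of a hyperbolic toral automorphism with an $N$-dimensional unstable space. Then $X^1$ has no fixed point. Moreover, there are $\lambda_1>\lambda_2>1$ and an invariant splitting with the following property: an $N$-dimensional bundle grows at least like $\lambda_1^k$, and its complement grows at most like $\lambda_2^k$.

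Such a splitting persists under small $C^1$ perturbations, by the cone criterion. It also persists under a block triangular extension whose additional diagonal block has bounded iterates. The derivative of $G$ is such an extension of $Df$, with the identity as the additional block. The full derivative of the time-$T$ map along $\M$ is such an extension of its tangential part, by \eqref{eq:NA}.

Apply Theorem~\ref{thm:main} with $\eps$, and then $\V$, sufficiently small. The time-$T$ map then has no fixed point on $\M$, and has a splitting as above along $\M$. Hence one of its iterates strictly preserves and expands a cone field around an $N$-dimensional bundle. By continuity this remains true on a neighborhood of $\M$, and for nearby values of $m$.

Lemma~\ref{lem:persist}(a) applies uniformly to nearby $m$. So every solution that starts close enough to $\M$, with a nearby mean, stays in this neighborhood at the times $kT$. It converges to a manifold that contains no steady state. Any $N$-dimensional subspace in the cone at its initial point is expanded exponentially.
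\end{proof}

\subsection{A domain-independent bound for the advection term}

The Sobolev constants of thin-finned domains degenerate. The Jacobian structure of the advection term lets us avoid them.

\begin{lemma}\label{lem:wente}
Let $\Omega$ be bounded and simply connected. For $\psi\in H^1_0\cap L^\infty$ and $f,h\in H^1$,
\[
\Big|\int_\Omega\psi\,\{f,h\}\Big|\le C\|\nabla\psi\|_2\|\nabla f\|_2\|\nabla h\|_2
\]
with an absolute constant. In particular, $|\mathfrak b(\theta,f,h)|\le C\|\theta\|_2\|\nabla f\|_2\|\nabla h\|_2$.
\end{lemma}

\begin{proof}
By bounded approximation we may take $\psi\in C_c^\infty$. Both sides are conformally invariant, so we may take $\Omega$ to be the disk. There, Wente's inequality \cite{We,BC} states that the solution $\chi\in H_0^1$ of $-\Delta\chi=\{f,h\}$ satisfies $\|\nabla\chi\|_2\le C\|\nabla f\|_2\|\nabla h\|_2$. The integral equals $\int\nabla\psi\cdot\nabla\chi$. The last assertion follows from \eqref{eq:psi}.
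\end{proof}

\subsection{Construction of the domain}

Thin appendages are a classical device for prescribing Neumann spectra \cite{CdV,HSS}. Here we also have to control the couplings between modes.

\begin{proof}[Proof of Proposition~\ref{prop:domain}]
\emph{Step 1: a polygon.} Let $\eta=1/K$ and $m=1+\eta\mu_1$. Define $h$ and $\ell_k$ by
\[
m-\Big(\frac\pi h\Big)^2=\eta\mu_2,\qquad m-\Big(\frac{\pi}{2\ell_k}\Big)^2=\eta d_k .
\]
Thus $h\to\pi$ and $\ell_k\to\pi/2$. Let $\Omega$ be the union of the core $(0,\pi)\times(0,h)$ and the fins
\[
(-\ell_k,0]\times(y_k,y_k+\eps_k),\qquad y_k=\arccos t_k+k\eta,\qquad \eps_k=\frac{\pi^3\alpha_k^2}{8}\eta^2,\qquad 1\le k\le n .
\]
For small $\eta$ the fins are disjoint and are attached to the left side of the core.

We use $n+2$ trial functions in $H^1(\Omega)$:
\[
\phi_1=\frac{\sqrt2}\pi\cos\big(\max\{x_1,0\}\big),\qquad
\phi_2=\frac{\sqrt2}\pi\cos\frac{\pi x_2}h,\qquad
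f_k=\sqrt{\frac2{\ell_k\eps_k}}\,\sin\frac{\pi|x_1|}{2\ell_k}.
\]
The last formula applies on the $k$-th fin, and $f_k=0$ elsewhere. These functions are bounded in $H^1$, and their Gram matrix in $L^2$ tends to the identity.

\emph{Step 2: the linear part.} Let $\mathfrak q(f,\chi)=\int_\Omega(mf\chi-\nabla f\cdot\nabla\chi)$. The fins have area $O(\eta^2)$, and $\nabla\phi_j\cdot\nabla f_k=0$. Direct integration gives
\begin{gather*}
\mathfrak q(\phi_j,\phi_{j'})=\eta\mu_j\delta_{jj'}+O(\eta^2),\qquad \mathfrak q(f_k,f_{k'})=\eta d_k\delta_{kk'},\\
\mathfrak q(\phi_j,f_k)=m\int\phi_jf_k=\sqrt{4\eps_k/\pi}\;\phi_j(0,y_k)+o(\eta)=\eta\,(c_k)_j+o(\eta).
\end{gather*}
So the matrix of $\mathfrak q$ on the trial functions is $\eta(S+o(1))$.

Next, every trial function $f$ satisfies
\begin{equation}\label{eq:res}
|\mathfrak q(f,\chi)|\le C\eta^{3/4}\|\chi\|_{H^1}\qquad\text{for all }\chi\in H^1(\Omega).
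\end{equation}
For $\phi_j$, the core contributes $\eta\mu_j\int\phi_j\chi$, and the fins contribute $O(\eta)\|\chi\|_{H^1}$ by the Cauchy--Schwarz inequality. For $f_k$, integration by parts gives
\[
\mathfrak q(f_k,\chi)=\eta d_k\int f_k\chi+\frac{\pi}{2\ell_k}\sqrt{\frac2{\ell_k\eps_k}}\int_{y_k}^{y_k+\eps_k}\chi(0,x_2)\,dx_2 .
\]
The trace map from $H^1$ of the core to $L^8$ of its side is uniformly bounded. So the last term is at most $C\eps_k^{-1/2+7/8}\|\chi\|_{H^1}\le C\eta^{3/4}\|\chi\|_{H^1}$.

Let $\Pi$ be the Neumann spectral projection for the interval $[\frac12,\frac32)$. Every eigenvalue $\lambda$ outside this interval satisfies $|m-\lambda|\ge c(1+\lambda)$. So \eqref{eq:res} gives
\[
\|f-\Pi f\|_{H^1}\le C\eta^{3/4}
\]
for each trial function. In particular, $\Pi$ has rank at least $n+2$.

Cutting the fins off, with Neumann conditions on the cuts, can only lower eigenvalues. After cutting, the core has three eigenvalues below $\frac74$, and each fin has one. Hence the spectrum of $\Omega$ below $\frac74$ consists of $0$ and exactly $n+2$ eigenvalues in $[\frac12,\frac32)$.

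For trial functions $f$ and $f'$,
\[
\mathfrak q(\Pi f,\Pi f')=\mathfrak q(f,f')-\mathfrak q(f-\Pi f,f'-\Pi f')=\mathfrak q(f,f')+O(\eta^{3/2}).
\]
Orthonormalize the projected trial functions by the inverse square root of their Gram matrix. The resulting basis $(e_j)$ differs from the trial functions by $o(1)$ in $H^1$, and satisfies the first limit in \eqref{eq:data}.

\emph{Step 3: the quadratic part.} By Lemma~\ref{lem:wente}, we may compute the limit of $\mathfrak b$ on the trial functions.

A stream function vanishes on the long sides of each fin. So $\|\psi\|_{L^2(\text{fin})}\le C\eta^2\|\nabla\psi\|_2$. Together with \eqref{eq:psi}, this gives $\|\nabla\psi[f_k]\|_2=O(\eta^2)$. The bracket of $f_k$ with any trial function is supported in a fin and bounded in $L^2$. Thus every coefficient that involves some $f_k$ tends to zero. Also $\psi[\phi_2]=0$.

Extended by zero, $\psi[\phi_1]$ is bounded in $H^1(\R^2)$, or in $H^2(\R^2)$ for PKS-NS. Any weak limit vanishes outside the square $(0,\pi)^2$ and solves the defining equation inside it. It is therefore the stream function $\psi_1$ of $\phi_1$ on the square. The only surviving coefficients are
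\[
\mathfrak b(\phi_1,\phi_2,\phi_1)=-\mathfrak b(\phi_1,\phi_1,\phi_2)\longrightarrow\kappa:=\frac2{\pi^2}\int_{(0,\pi)^2}\psi_1\,s,\qquad s=\sin x_1\sin x_2 .
\]
This is the second limit in \eqref{eq:data}.

We check that $\kappa\ne0$. It is a negative multiple of $[\sin x_1,s]$, where $[f,f']=\langle\mathcal Gf,f'\rangle$, and $\mathcal G$ is the inverse of the Dirichlet Laplacian or of the clamped bilaplacian on the square. In the first case $\mathcal Gs=s/2$, so $[\sin x_1,s]>0$.

In the second case, $[f,f]^{1/2}=\sup_{\chi\in H^2_0}\langle f,\chi\rangle/\|\Delta\chi\|_2$. The choice $\chi=s^2$ gives
\[
[s,s]^{1/2}\ge\frac{16/9}{\sqrt2\,\pi}>\frac13 .
\]
Write $\sin x_1=\frac4\pi s+s'$. Then $\|s'\|_2^2=\frac{\pi^2}2-4<1$, and $s'$ contains only the modes $\sin x_1\sin lx_2$ with $l\ge3$. Hence $[s',s']^{1/2}\le\|\Delta_D^{-1}s'\|_2<\frac1{10}$, where $\Delta_D$ is the Dirichlet Laplacian. By the Cauchy--Schwarz inequality, $[\sin x_1,s]=\frac4\pi[s,s]+[s',s]>0$.

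\emph{Step 4: smoothing.} Fix $K$. Tilt the long sides of the fins slightly, so that the fins taper. Replace the top and bottom of the core by shallow roofs. Both sides of the polygon are now graphs over $x_2$. Rounding the corners produces admissible domains. We can let these converge to $\Omega$ with a uniform cone condition.

Under such convergence the Neumann eigenvalues converge. Along a subsequence, the eigenfunctions and their gradients, extended by zero, converge in $L^2(\R^2)$; see \cite{Ch,HP}. The brackets of eigenfunctions therefore converge in $L^1$. Their stream functions are uniformly bounded, and converge almost everywhere along a subsequence by the weak limit argument of Step 3. So all the quantities in \eqref{eq:data} converge. Take $\Omega_K$ to be an approximation that changes each of them, and the area, by less than $1/K$.
\end{proof}

\subsection{Reduction to the comb system}

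\begin{proof}[Proof of Proposition~\ref{prop:reduce}]
Let $U$ denote $\theta$ for PKS-IPM and $(\theta,u)$ for PKS-NS. Write the system as
\[
\dot U=\mathcal LU+\mathcal B(U,U).
\]
Let $H$ be the phase space and let $H_1\subset H$ be the corresponding energy space, with $\theta\in H^1$ and $u\in H^1_0$. Put $\mathcal E=C([0,1];H)\cap L^2(0,1;H_1)$.

The energy inequality bounds the solution of $\dot U=\mathcal LU+f$ in $\mathcal E$ by $C(\|U(0)\|_H+\|f\|_{L^2H_1^*})$, uniformly in $K$. Moreover,
\begin{equation}\label{eq:bil}
\|\mathcal B(U,U')\|_{L^2H_1^*}\le\big(C+C_K|g|^{-1}\big)\|U\|_{\mathcal E}\|U'\|_{\mathcal E}.
\end{equation}
For $u\cdot\nabla\theta'$, this follows from Lemma~\ref{lem:wente} and \eqref{eq:psi}. For $u\cdot\nabla u'$, it follows from Ladyzhenskaya's inequality in $H^1_0$, whose constant is absolute. The chemotactic term gives the contribution $C_K|g|^{-1}$, since
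\[
\|\theta'\,\nabla(-\Delta_N)^{-1}\theta\|_2\le C_K\|\theta\|_2\|\theta'\|_{H^1}.
\]
Set $g_K=KC_K$. Then this term has norm at most $\eta=1/K$.

By \eqref{eq:bil}, Picard iteration converges in $\mathcal E$ for data in a complex ball whose radius is independent of $K$ and $g$. The time-one map is holomorphic on that ball, and
\begin{equation}\label{eq:picard}
U(1)=e^{\mathcal L}U_0+\int_0^1e^{(1-t)\mathcal L}\mathcal B\big(e^{t\mathcal L}U_0,e^{t\mathcal L}U_0\big)\,dt+O(\|U_0\|_H^3),
\end{equation}
with uniform constants.

For PKS-IPM, write
\[
\theta=\frac\eta\kappa\Big(\sum_ja_je_j+\theta_\perp\Big),\qquad\theta_\perp\perp e_1,\dots,e_{n+2},
\]
and put $w=\theta_\perp$. By \eqref{eq:data}, the linear flow has $\dot a=\eta(S+o(1))a$. It contracts $\theta_\perp$ by a factor at most $e^{m_K-3/2}\le e^{-1/4}$ in unit time.

For PKS-NS, write in addition
\[
u=\frac\eta\kappa\Big(\sum_ja_j\nabla^\perp\psi[e_j]+u_\perp\Big),
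\]
and put $w=(\theta_\perp,u_\perp)$. Under the linear flow, $u_\perp$ solves the Stokes equation with force
\[
-(0,\theta_\perp)-\sum_j\dot a_j\nabla^\perp\psi[e_j].
\]
The sum is $O(\eta|a|)$ in $L^2$. Up to this error, the linear time-one map on $w$ is triangular and uniformly bounded. Its diagonal blocks are uniform contractions, by the preceding paragraph and the Poincar\'e inequality in the fixed box. It is therefore a uniform contraction in the norm $(A\|\theta_\perp\|_2^2+\|u_\perp\|_2^2)^{1/2}$, for a large fixed $A$.

In both cases, identify the space of $w$ isometrically with $W=\ell^2$. In the variables $(a,w)$, formula \eqref{eq:picard} has the form required by Lemma~\ref{lem:iter}, with $Y_K=O(1)$ and $R_K=O(\eta)$ on bounded sets. When $w=0$, the linear solution is constant in time, up to a relative error $O(\eta)$ in $\mathcal E$. Hence
\[
Y_K(a,0)_l=(Sa)_l+\kappa^{-1}\sum_{j,k}\mathfrak b(e_j,e_k,e_l)\,a_ja_k+o(1).
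\]
By \eqref{eq:data}, this tends to $(Sa+Q(a))_l$.
\end{proof}

\section{Strange attractors near the periodic strip}\label{sec:strip}

The first nonzero Neumann eigenvalue of $\T\times(0,\pi)$ is $1$, and it is triple. An orthonormal basis of eigenfunctions is
\[
\phi_1=\pi^{-1}\cos x_1,\qquad\phi_2=\pi^{-1}\sin x_1,\qquad\phi_3=\pi^{-1}\cos x_2 .
\]
In this section $a\in\R^3$ and $\mathbf e_3=(0,0,1)$, and we set
\[
\mathcal Q(a)=(a_1a_3,\ a_2a_3,\ -a_1^2-a_2^2)=a_3\,a-|a|^2\mathbf e_3 .
\]

\subsection{Reduction to three dimensions}

\begin{proposition}\label{prop:cm}
Fix $g\ne0$ and an integer $r\ge3$. For $\mathbf p$ near $\mathbf p_*$, the PKS-IPM system has a three-dimensional local invariant manifold through the constant state. It is of class $C^r$ jointly with $\mathbf p$, and it attracts nearby solutions with asymptotic phase. The equation on it is
\begin{equation}\label{eq:cm}
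\dot a=S(\mathbf p)a-\pi^{-2}\mathcal Q(a)+O\big(|\mathbf p-\mathbf p_*||a|^2+|a|^3\big).
\end{equation}
The map $\mathbf p\mapsto S(\mathbf p)$ is a diffeomorphism from a neighborhood of $\mathbf p_*$ onto a neighborhood of $0$ in the symmetric $3\times3$ matrices.
\end{proposition}

\begin{proof}
Pull \eqref{eq:theta} back by \eqref{eq:conf} and by a vertical dilation. Both preserve the Neumann condition. Identifying mean-zero functions with functions modulo constants, we obtain a semilinear parabolic equation on the fixed strip. Its right side is smooth in $(\mathbf p,\theta)$, as a map from $H^2$ with the Neumann condition to $L^2$.

At $\mathbf p_*$ the linear part has kernel spanned by the $\phi_j$, and the rest of its spectrum lies in $(-\infty,-1]$. The center manifold theorem with parameters (\cite[Chapter 2]{HI}, \cite[Chapter 6]{He}) gives the manifold. We use coordinates from a smooth $L^2(\Omega_{\mathbf p})$-orthonormal basis of the perturbed spectral subspace. Then $S(\mathbf p)$ is symmetric.

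The Dirichlet integral is conformally invariant. So, to first order in $\mathbf p-\mathbf p_*$,
\[
S_{jk}=(m-1)\delta_{jk}+\Big(1-\frac{\pi^2}{h^2}\Big)\delta_{j3}\delta_{k3}+\int2\operatorname{Re}\big(ip_1e^{i\zeta}+2ip_2e^{2i\zeta}\big)\phi_j\phi_k\,dx .
\]
The parameter $p_1$ affects only $(S_{13},S_{23})$. It does so invertibly, because $\int_0^\pi e^{-x_2}\cos x_2\,dx_2\ne0$. Likewise $p_2$ controls the trace-free part of the upper $2\times2$ block. The parameters $m$ and $h$ give the two remaining directions. Thus $S$ is a local diffeomorphism.

It remains to compute the quadratic term at $\mathbf p_*$. Let $\theta=\sum a_j\phi_j$. The chemotactic term is a multiple of $\dv(\theta\nabla\theta)$. It contains only the wave numbers $(2,0)$, $(0,2)$ and $(1,1)$, so its projection on the $\phi_j$ vanishes.

The stream function is $\chi(x_2)\partial_1\theta$, where $-\chi''+\chi=1$ and $\chi(0)=\chi(\pi)=0$. Testing with $\sin x_2$ gives $\int_0^\pi\chi\sin x_2\,dx_2=1$. We have $u_2=-\chi\,(a_1\phi_1+a_2\phi_2)$, while $u_1\partial_1\theta$ contains only even harmonics in $x_1$. Therefore
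\[
-\langle u\cdot\nabla\theta,\phi_j\rangle=-\pi^{-2}a_ja_3,\qquad j=1,2 .
\]
The third component follows from $\langle u\cdot\nabla\theta,\theta\rangle=0$.
\end{proof}

\subsection{A triple zero eigenvalue}

We use the following result of Ib\'a\~nez and Rodr\'iguez \cite{IR} and Barrientos, Ib\'a\~nez and Rodr\'iguez \cite{BIR}, combined with the work of Mora and Viana \cite{MV}.

\begin{theorem}[\cite{IR,BIR,MV}]\label{thm:IR}
Let $Y_s$ be a smooth family of vector fields on $\R^3$. Suppose $Y_{s_*}$ has an equilibrium $a_*$ whose Jacobian $J$ is nilpotent of rank two, with right and left null vectors $V_r$ and $V_l$. Assume that, at $(a_*,s_*)$:
\begin{enumerate}
\item[(i)] $V_l\cdot D^2Y(V_r,V_r)\ne0$ and $\tr\big(J\,D^2Y(V_r,\cdot)\big)\ne0$;
\item[(ii)] the map sending $(a,s)$ to $Y_s(a)$ and the three coefficients of the characteristic polynomial of $DY_s(a)$ is a submersion into $\R^6$.
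\end{enumerate}
Then Shilnikov homoclinic orbits and suspended horseshoes occur for some $s$ near $s_*$. For one of the families $\pm Y_s$, there is a smooth arc of parameters along which suitable rescaled return maps form a H\'enon-like family. Such a family has a strange attractor for a set of parameters of positive measure.
\end{theorem}

Conditions (i) and (ii) express, without coordinates, that the family has the generic normal form
\[
\dddot y=\nu_1+\nu_2\dot y+\nu_3\ddot y+y^2+k\,y\dot y+\cdots,\qquad k\ne0,
\]
with independent parameters $\nu_1,\nu_2,\nu_3$.

\begin{lemma}\label{lem:triple}
The family $Y_S(a)=Sa+\mathcal Q(a)$, with $S$ symmetric, satisfies the hypotheses of Theorem~\ref{thm:IR}.
\end{lemma}

\begin{proof}
Use the orthonormal basis
\[
a_*=\tfrac1{\sqrt2}(1,0,1),\qquad a'=\tfrac1{\sqrt2}(1,0,-1),\qquad a''=(0,1,0).
\]
In this basis,
\[
\mathbf e_3=\tfrac1{\sqrt2}(1,-1,0),\qquad\mathcal Q(a_*)=\tfrac1{\sqrt2}(0,1,0),\qquad
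D\mathcal Q(a_*)=\frac1{\sqrt2}\begin{pmatrix}0&-1&0\\2&1&0\\0&0&1\end{pmatrix}.
\]
The point $a_*$ is an equilibrium when $Sa_*=-a'/\sqrt2$. This fixes the first row and column of $S$, and leaves the other three entries free. The Jacobian is then
\[
J=\begin{pmatrix}0&-\sqrt2&0\\1/\sqrt2&\alpha&\beta\\0&\beta&\gamma\end{pmatrix},\qquad
\det(\lambda-J)=\lambda^3-(\alpha+\gamma)\lambda^2+(\alpha\gamma-\beta^2+1)\lambda-\gamma,
\]
with arbitrary $\alpha,\beta,\gamma$.

At $(\alpha,\beta,\gamma)=(0,1,0)$, the matrix $J$ is nilpotent of rank two. There the three coefficients depend invertibly on $(\alpha,\beta,\gamma)$, and these parameters do not change $Y_S(a_*)$. Varying the first column of $S$ moves $Y_S(a_*)$ freely. This gives (ii).

The null vectors are $V_r=(\sqrt2,0,-1)$ and $V_l=(1,0,\sqrt2)$, and they are orthogonal. Hence
\[
V_l\cdot\mathcal Q(V_r)=-|V_r|^2\,V_l\cdot\mathbf e_3=-3/\sqrt2 .
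\]
Also $D\mathcal Q(V_r)y=(\mathbf e_3\cdot y)V_r+(\mathbf e_3\cdot V_r)y-2(V_r\cdot y)\mathbf e_3$. Since $JV_r=0$ and $\tr J=0$,
\[
\tr\big(J\,D\mathcal Q(V_r)\big)=-2\,V_r\cdot J\mathbf e_3=-3\sqrt2 .
\]
This gives (i).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:strip}}

The substitution $(a,t,S)\mapsto(-a,-t,-S)$ preserves the family $\dot a=Sa+\mathcal Q(a)$. So the sign in Theorem~\ref{thm:IR} does not matter. By Lemma~\ref{lem:triple}, this family has a suspended horseshoe for some $S$, and a H\'enon-like family of return maps along some compact arc of matrices $S$.

By Proposition~\ref{prop:cm}, we may use $S(\mathbf p)$ itself as the parameter. In \eqref{eq:cm}, substitute
\[
S(\mathbf p)=\eta\widehat S,\qquad a=-\pi^2\eta\,\hat a,\qquad \hat t=\eta t .
\]
As $\eta\to0$, the rescaled vector field converges to $\widehat S\hat a+\mathcal Q(\hat a)$. The convergence is in $C^{r-3}$, jointly in $(\hat a,\widehat S)$, on compact sets, and $r$ is as large as we like.

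A horseshoe persists under small $C^1$ perturbations, which gives (a). A H\'enon-like family is defined in \cite{MV} by finitely many bounds on derivatives of order at most three, in the phase variables and the parameter. It therefore also persists for small $\eta$, and \cite{MV} gives strange attractors on the center manifold for a set of parameters of positive length. The asymptotic phase is continuous, so their basins have nonempty interior in the full phase space. This gives (b).

Finally, on these invariant sets $\theta$ is smooth and $\|\theta\|_\infty=O(\eta)$. So $\rho=m+\theta/g>0$ for small $\eta$. Also $\mathbf p\to\mathbf p_*$ as $\eta\to0$. \qed

\begin{thebibliography}{99}\small
\bibitem{ACST} A. Arneodo, P. Coullet, E. Spiegel, C. Tresser, \emph{Asymptotic chaos}, Phys. D 14 (1985).
\bibitem{BIR} P. G. Barrientos, S. Ib\'a\~nez, J. A. Rodr\'iguez, \emph{Heteroclinic cycles arising in generic unfoldings of nilpotent singularities}, J. Dynam. Differential Equations 23 (2011); arXiv:1507.06249.
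\bibitem{BLZ} P. Bates, K. Lu, C. Zeng, \emph{Existence and persistence of invariant manifolds for semiflows in Banach space}, Mem. Amer. Math. Soc. 135 (1998), no. 645; and \emph{Approximately invariant manifolds and global dynamics of spike states}, Invent. Math. 174 (2008).
\bibitem{BH} J. Bedrossian, S. He, \emph{Suppression of blow-up in Patlak--Keller--Segel via shear flows}, SIAM J. Math. Anal. 49 (2017).
\bibitem{BC} H. Brezis, J.-M. Coron, \emph{Multiple solutions of $H$-systems and Rellich's conjecture}, Comm. Pure Appl. Math. 37 (1984).
\bibitem{Ch} D. Chenais, \emph{On the existence of a solution in a domain identification problem}, J. Math. Anal. Appl. 52 (1975).
\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{Construction de laplaciens dont une partie finie du spectre est donn\'ee}, Ann. Sci. \'Ecole Norm. Sup. 20 (1987).
\bibitem{F71} N. Fenichel, \emph{Persistence and smoothness of invariant manifolds for flows}, Indiana Univ. Math. J. 21 (1971).
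\bibitem{F79} N. Fenichel, \emph{Geometric singular perturbation theory for ordinary differential equations}, J. Differential Equations 31 (1979).
\bibitem{FN} K. Funahashi, Y. Nakamura, \emph{Approximation of dynamical systems by continuous time recurrent neural networks}, Neural Networks 6 (1993).
\bibitem{HI} M. Haragus, G. Iooss, \emph{Local Bifurcations, Center Manifolds, and Normal Forms in Infinite-Dimensional Dynamical Systems}, Springer, 2011.
\bibitem{HSS} R. Hempel, L. Seco, B. Simon, \emph{The essential spectrum of Neumann Laplacians on some bounded singular domains}, J. Funct. Anal. 102 (1991).
\bibitem{HP} A. Henrot, M. Pierre, \emph{Shape Variation and Optimization}, European Mathematical Society, 2018.
\bibitem{He} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.
\bibitem{HPS} M. Hirsch, C. Pugh, M. Shub, \emph{Invariant Manifolds}, Lecture Notes in Math. 583, Springer, 1977.
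\bibitem{Ho} D. Horstmann, \emph{From 1970 until present: the Keller--Segel model in chemotaxis and its consequences I}, Jahresber. Deutsch. Math.-Verein. 105 (2003).
\bibitem{Hu} Z. Hu, \emph{Suppression of chemotactic singularity via viscous flow with large buoyancy}, arXiv:2311.10003.
\bibitem{HK} Z. Hu, A. Kiselev, \emph{Suppression of chemotactic blowup by strong buoyancy in Stokes--Boussinesq flow with cold boundary}, arXiv:2309.04349.
\bibitem{HKY} Z. Hu, A. Kiselev, Y. Yao, \emph{Suppression of chemotactic singularity by buoyancy}, Geom. Funct. Anal. 35 (2025), 812--841.
\bibitem{IR} S. Ib\'a\~nez, J. A. Rodr\'iguez, \emph{Shil'nikov configurations in any generic unfolding of the nilpotent singularity of codimension three on $\R^3$}, J. Differential Equations 208 (2005), 147--175.
\bibitem{JL} W. J\"ager, S. Luckhaus, \emph{On explosions of solutions to a system of partial differential equations modelling chemotaxis}, Trans. Amer. Math. Soc. 329 (1992).
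\bibitem{KS} A. Kiselev, N. A. Sarsam, \emph{A Nash stratification inequality and global regularity for a chemotaxis-fluid system on general 2D domains}, arXiv:2603.11508.
\bibitem{KX} A. Kiselev, X. Xu, \emph{Suppression of chemotactic explosion by mixing}, Arch. Ration. Mech. Anal. 222 (2016).
\bibitem{MV} L. Mora, M. Viana, \emph{Abundance of strange attractors}, Acta Math. 171 (1993).
\bibitem{N} T. Nagai, \emph{Blowup of nonradial solutions to parabolic-elliptic systems modeling chemotaxis in two-dimensional domains}, J. Inequal. Appl. 6 (2001).
\bibitem{PH} K. Painter, T. Hillen, \emph{Spatio-temporal chaos in a chemotaxis model}, Phys. D 240 (2011).
\bibitem{P} P. Pol\'a\v cik, \emph{High-dimensional $\omega$-limit sets and chaos in scalar parabolic equations}, J. Differential Equations 119 (1995).
\bibitem{RT} D. Ruelle, F. Takens, \emph{On the nature of turbulence}, Comm. Math. Phys. 20 (1971).
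\bibitem{T} T. Tao, \emph{On the universality of the incompressible Euler equation on compact manifolds}, Discrete Contin. Dyn. Syst. 38 (2018).
\bibitem{TdL} F. Torres de Lizaur, \emph{Chaos in the incompressible Euler equation on manifolds of high dimension}, Invent. Math. 228 (2022).
\bibitem{V1} S. Vakulenko, \emph{Navier--Stokes equations under Marangoni boundary conditions generate all hyperbolic dynamics}, arXiv:1511.02047.
\bibitem{V2} S. Vakulenko, \emph{Strange attractors for Oberbeck--Boussinesq model}, arXiv:1901.01254.
\bibitem{We} H. Wente, \emph{An existence theorem for surfaces of constant mean curvature}, J. Math. Anal. Appl. 26 (1969).
\bibitem{Wi} M. Winkler, \emph{Small-mass solutions in the two-dimensional Keller--Segel system coupled to the Navier--Stokes equations}, SIAM J. Math. Anal. 52 (2020).
\bibitem{NSC} \emph{The Navier--Stokes equations are chaotic}, preprint, arXiv:2612.09214.
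\end{thebibliography}

\end{document}
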